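\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={152mm,225mm},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\kG}{\mathcal G^{\al,L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1)}\ }

\title{A short proof that KAM tori are no more than sticky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
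Fayad and Sauzin showed that the KAM tori of a Gevrey perturbation of a
quasi-convex integrable Hamiltonian need not be more than doubly
exponentially stable. We give a short self-contained proof, with the same
exponent, in which both the perturbation and the escaping orbits are explicit.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An orbit that starts close to a KAM torus stays close to it for a very long
time. For a Diophantine torus of an analytic or Gevrey Hamiltonian, Birkhoff
normalization gives a time exponential in a negative power of the initial
distance \cite{PW,Po}. Morbidelli and Giorgilli \cite{MG} gained a second
exponential in the analytic quasi-convex case by applying Nekhoroshev's theorem
to the normal form. Bounemoura, Fayad and Niederman \cite{BFN} extended this
``stickiness'' to generic integrable parts and to Gevrey classes.

Examples of instability go back to Douady \cite{Do} in the smooth category. In
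five or more degrees of freedom, analytic perturbations with a Lyapunov
unstable torus were recently constructed in \cite{FPSS}. The result that
concerns us bounds the \emph{time} of escape. It is due to Fayad and Sauzin
\cite{FS}, and informally reads as follows.

\medskip\noindent\textbf{Theorem.}
\emph{In any number $N\ge3$ of degrees of freedom, there is a quasi-convex
integrable Hamiltonian with arbitrarily small Gevrey perturbations for which all
but a small proportion of the tori survive and are accumulated by orbits that
escape in doubly exponential time.}
\medskip

We give a new proof of all the precise forms of this theorem stated in
\cite{FS}: for one torus and for many, for flows and for maps. They are recalled
in Section~\ref{sec:stat}, and will be special cases of one statement about an
arbitrary closed set of values of the first action. As in \cite{FS}, the escape
is driven by Herman's synchronized diffusion, published by Marco and Sauzin
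\cite{MS}. What is new is its implementation by a single formula, which can be
checked by substitution into Hamilton's equations. The proof uses no result from
the papers cited.

\section{Description of the construction}

\subsection*{Herman's mechanism and the two exponentials}

Consider the rotator $(\theta_2,p_2)\mapsto(\theta_2+p_2,p_2)$ on $\T\times\R$,
where $\T=\R/\Z$. An orbit with $\theta_2=0$ and $p_2\in q^{-1}\Z$ returns to
$\theta_2=0$ after $q$ steps. If it then receives a kick that adds $1/q$ to
$p_2$, the situation repeats, and $p_2$ drifts at mean speed $1/q^2$. Herman's
idea is to let another angle $\theta_1$ act as a clock, which switches the kick
on once every $q$ steps.

Fayad and Sauzin place such a clock at a resonance with denominator $Q$, at a
distance of order $1/Q$ from the torus. A small Gevrey-$\al$ function supported
in a strip of width $1/Q$ can have size $\sigma=\exp(-cQ^\ga)$, where
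$\ga=1/(\al-1)$. This is the top speed of the clock relative to the resonant
rotation, so the switch must fit in an arc of length about $\sigma$. For the
same reason the kick then has size $1/q=\exp(-c\sigma^{-\ga})$, and $q$ is
doubly exponential in $Q^\ga$. We keep this scheme.

\subsection*{One formula for the clock and the kick}

Let $p$ denote the unperturbed frequency. Our perturbation at scale $Q$ is
\begin{equation}\label{eq:w}
w_Q=\eta(p_1)\,W(\theta_1)\,\bigl[S(p_1)-g(\theta_1)S(\theta_2)\bigr],
\qquad S(x)=\frac{\sin 2\pi Qx}{2\pi Q}.
\end{equation}
Here $\eta$ selects some resonances $p_1\in Q^{-1}\Z$, the function $W$ is the
speed of the clock, and $g$ is the switch. Three features shorten the proof.

\emph{The bracket vanishes along the drifting orbits.} There $p_1$ is constant,
and the flow of $w_Q$ reduces to $\dot\theta_1=W$, $\dot p_2=gW$. We take for
$W$ a combination of $\cos^2\pi Q\theta_1$ and $\sin^2\pi Q\theta_1$, so that
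the period of the clock is an elementary integral. This replaces several steps of
\cite{FS}: tuning the rotation number of a circle diffeomorphism, embedding that
diffeomorphism in a twist map, estimating its inverse in Gevrey norm, and
applying the coupling lemma. (Realizing a vector field by a Hamiltonian linear in
the momentum is classical, and familiar from Ma\~n\'e's Lagrangians \cite{Ma}.
The bottleneck of $W$ plays the role of the saddle of the pendulum in \cite{MS}.)

\emph{The formula is $1/Q$-periodic in both angles.} The translates of one
drifting orbit therefore pass near every point of the resonance. This replaces
the choice of a prime denominator and the two density arguments of \cite{FS}.

\emph{The scales do not interact.} We use $w_Q$ only where the distance to the
tori we wish to keep is comparable to $1/Q$, as in a Whitney decomposition. Many
tori then cost no more than one, and neither an induction nor a comparison of
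flows is needed.

\subsection*{Plan of the paper}

After the statements in Section~\ref{sec:stat}, Section~\ref{sec:block} lists
the properties of $w_Q$ and derives the results for maps from them.
Section~\ref{sec:clock} proves these properties, and Section~\ref{sec:flow}
passes to flows. The appendix proves the two Gevrey estimates we need.

\section{Statements}\label{sec:stat}

\subsection{Notation for Gevrey functions and diffusion}

Fix $n\ge2$, $\omega\in\R^n$, $\al>1$ and $L>0$, and put $\ga=1/(\al-1)$. On
$M=\T^n\times\R^n$ we use coordinates $(\theta,r)$ and the Euclidean distance
$d$. A function $f$ has Hamiltonian vector field
$X_f=(\partial_rf,-\partial_\theta f)$ and time-one map $\Phi^f$. Let
\[
h_0(r)=(\omega,r)+\tfrac12(r,r),\qquad p=\omega+r,\qquad
T_0=\Phi^{h_0}\colon(\theta,r)\mapsto(\theta+p,r).
\]
A function is \emph{flat} at a point if its Taylor series there is zero.

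The function spaces are those of \cite{FS}. The space $G^{\al,L}$ consists of
the smooth $f$ with
\[
\|f\|_{\al,L}=\sum_{\ell}\frac{L^{\al|\ell|}}{\ell!^{\al}}\,
\sup|\partial^\ell f|<\infty ,
\]
where $\ell$ runs over all multi-indices. This norm increases with $L$. It is
submultiplicative, by the Leibniz rule and
$\binom{\ell}{m}\le\binom{\ell}{m}^{\al}$. For a function of $(\theta,r,t)$ and
an integer $j\ge1$, let $\|f\|_{(j)}$ be the same sum with $L$ replaced by
$L_j=2^{-(j-1)/\al}L$ and the suprema restricted to $|r|\le2^j$. The space
$\kG(M\times\T)$ consists of the functions for which all these sums are finite.
It contains $h_0$, and its distance is
\[
d_{\al,L}(f_1,f_2)=\sum_{j\ge1}2^{-j}\min\{1,\|f_1-f_2\|_{(j)}\}.
\]

Finally, put $E(\rho)=\exp\exp(C\rho^{-\ga})$. The constant $C$ is chosen in
Section~\ref{sec:sum} and depends only on $\al$, $L$ and $\omega$.

\begin{definition}
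Let $T^t$ be a flow or the iterates of a map. A point $z$ is
\emph{$(\nu,\rho)$-diffusive} if there are a point $\hat z$ and a time $t$ with
\[
d(\hat z,z)\le\nu,\qquad 0<t\le E(\rho),\qquad d(T^t\hat z,z)\ge E(2\rho).
\]
A set is \emph{diffusive} if, for some sequence $\nu_k\to0$, all its points are
$(\nu_k,\nu_k)$-diffusive for all $k$. It is \emph{diffusive-$*$} if the same
holds with $(\nu_k,\nu_k/|\ln\nu_k|)$.
\end{definition}

These are the notions of \cite{FS}, except that for diffusive-$*$ sets that
paper asks only for the smaller distance $E(2\nu_k/|\ln2\nu_k|)$.

\subsection{Hamiltonian flows}

To a function $h$ on $M\times\T$ we associate the autonomous Hamiltonian
$H=s+h(\theta,r,\tau)$ on $\T^{n+1}\times\R^{n+1}$, where $s$ is conjugate to
$\tau$. It has $N=n+1$ degrees of freedom, and is quasi-convex and integrable
when $h=h_0$. Write $\cT_{(r,s)}=\T^{n+1}\times\{(r,s)\}$. The next two
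statements are Theorems~3.1 and~3.2 of \cite{FS}.

\begin{thm}\label{th:one}
For every $\eps>0$ there is $h\in\kG(M\times\T)$ with $d_{\al,L}(h_0,h)<\eps$
such that $H$ has a complete flow, for which every torus $\cT_{(0,s)}$ is
invariant and diffusive.
\end{thm}

\begin{thm}\label{th:many}
For every $\eps>0$ there are $h\in\kG(M\times\T)$ with $d_{\al,L}(h_0,h)<\eps$
and a closed set $X_\eps\subset[0,1]$ with $\Leb(X_\eps)\ge1-\eps$ such that $H$
has a complete flow, for which the tori $\cT_{(r,s)}$ with $r_1\in X_\eps+\Z$
are invariant and their union is diffusive-$*$.
\end{thm}

\subsection{Exact-symplectic maps}

Theorems~3.3 and~3.4 of \cite{FS} produce maps $\Phi^v\circ\Phi^u\circ T_0$. The
next statement contains both, with $u=0$ and $v=w$.

\begin{thm}\label{th:maps}
Let $\eps>0$. Each of the following holds for $T=\Phi^w\circ T_0$, for a suitable
function $w(\theta_1,\theta_2,r_1)$ with $\|w\|_{\al,L}<\eps$.
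\begin{itemize}
\item[(i)] $w$ is flat on $\{r_1=0\}$, and $\T^n\times\{0\}$ is invariant and
diffusive.
\item[(ii)] $w$ is $1$-periodic in $r_1$ and flat on $\{r_1\in X_\eps+\Z\}$,
where $X_\eps\subset[0,1]$ is closed and $\Leb(X_\eps)\ge1-\eps$. The tori
$\T^n\times\{r\}$ with $r_1\in X_\eps+\Z$ are invariant and their union is
diffusive-$*$.
\end{itemize}
\end{thm}

\subsection{A prescribed closed set of tori}

All three theorems follow from the next one, which bounds the time of escape
from a torus in terms of the size of a nearby gap.

\begin{thm}\label{th:K}
Let $K\subset\R$ be closed and non-empty, and let $\eps>0$. There are a function
$w(\theta_1,\theta_2,r_1)$ in $G^{\al,L}(M)$, a function $h\in\kG(M\times\T)$ for
which $H$ has a complete flow, and $\nu_0>0$ with the following properties.
\begin{itemize}
\item[(1)] $w$ and $h-h_0$ are flat on $\{r_1\in K\}$. If $K+1=K$, then $w$ is
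$1$-periodic in $r_1$.
\item[(2)] $\|w\|_{\al,L}<\eps$ and $d_{\al,L}(h_0,h)<\eps$.
\item[(3)] Let $0<\rho\le\nu\le\nu_0$. For the map $T=\Phi^w\circ T_0$, and
likewise for the flow of $H$, a point with first action $r_1\in K$ is
$(\nu,\rho)$-diffusive whenever some $\bar r\in\R$ satisfies
\[
|\bar r-r_1|\le\nu/2,\qquad \dist(\bar r,K)\ge\rho/2 .
\]
\end{itemize}
\end{thm}

\begin{proof}[Proof that Theorem~\ref{th:K} implies
Theorems~\ref{th:one}--\ref{th:maps}]
By (1), every torus with $r_1\in K$ is invariant and carries its unperturbed
motion. For Theorems~\ref{th:one} and~\ref{th:maps}(i), take $K=\{0\}$,
$\rho=\nu$ and $\bar r=\nu/2$.

For Theorems~\ref{th:many} and~\ref{th:maps}(ii), we may assume $\eps<1$. For
$k\ge1$ put $N_k=\lceil\exp(2^k/\eps)\rceil$, $\nu_k=1/N_k$ and
$\rho_k=\nu_k/|\ln\nu_k|$. Let
\[
K=\{x\in\R:\ \dist(x,\nu_k\Z)\ge\rho_k/2\ \text{ for all }k\ge1\},
\qquad X_\eps=K\cap[0,1].
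\]
Then $K$ is closed, $K=X_\eps+\Z$, and
$\Leb([0,1]\setminus K)\le\sum_kN_k\rho_k\le\sum_k2^{-k}\eps=\eps$. Given
$r_1\in K$, apply (3) with a point $\bar r$ of $\nu_k\Z$ nearest to $r_1$. It
shows that all points with $r_1\in K$ are $(\nu_k,\rho_k)$-diffusive as soon as
$\nu_k\le\nu_0$.
\end{proof}

\begin{rem}
This argument gives slightly more than was stated. For one torus, every small
$\nu$ works. For many tori, $|\ln\nu|$ can be replaced by any function that tends
to infinity as $\nu\to0$, by letting $N_k$ grow fast enough. As in \cite{FS},
the action $r_2$ runs from $-\infty$ to $+\infty$ along the escaping orbits.
\end{rem}

\section{The building block: drifting orbits at one scale}\label{sec:block}

\begin{definition}
Let $Q,q$ be positive integers and $a\in\R$. A map of $M$, or a time-periodic
Hamiltonian on $M$, has a \emph{$(Q,q)$-drift at $a$} if the following holds. For
every point $z_*\in\{p_1=a\}$ and every initial time $t_0$, there is an orbit
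$z(t)$ in $\{p_1=a\}$ with
\begin{equation}\label{eq:drift}
d(z(t_0),z_*)\le1/Q,\qquad r_2(t+q)=r_2(t)+1/q\quad\text{for all }t.
\end{equation}
Times range over $\Z$ for a map and over $\R$ for a Hamiltonian.
\end{definition}

\begin{prop}\label{prop:block}
There is $c_0=c_0(\al,L,\omega)>0$ such that, for every integer $Q\ge1$ and every
set $A\subset Q^{-1}\Z$, there are a positive integer $q\le\exp\exp(c_0Q^\ga)$
and a function $w_Q(\theta_1,\theta_2,r_1)$ satisfying:
\begin{itemize}
\item[(1)] $w_Q$ is flat wherever $\dist(p_1,A)\ge\frac1{2Q}$, and it is
$1$-periodic in $r_1$ if $A+1=A$;
\item[(2)] $\|w_Q\|_{\al,L}\le4/Q$;
\item[(3)] $\Phi^{w_Q}\circ T_0$ has a $(Q,q)$-drift at every $a\in A$.
\end{itemize}
\end{prop}

The proof is in Section~\ref{sec:clock}.

\subsection{Proof that Proposition~\ref{prop:block} implies Theorem~\ref{th:K}
for maps}\label{sec:sum}

\step{a} Let $Q$ run over the powers of $5$, starting from a large power $Q_0$.
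Apply the proposition to the sets
\[
A_Q=\bigl\{a\in Q^{-1}\Z:\ \tfrac1Q\le\dist(a-\omega_1,K)\le\tfrac2Q\bigr\},
\]
and put $w=\sum_Qw_Q$. The series converges in norm, hence uniformly with all its
derivatives, and $\|w\|_{\al,L}\le5/Q_0<\eps$. The field $X_w$ is bounded, hence
complete. If $K+1=K$, every term is $1$-periodic in $r_1$.

The function $w_Q$ is flat outside the open set
\[
V_Q=\bigl\{(\theta,r):\ \tfrac1{2Q}<\dist(r_1,K)<\tfrac5{2Q}\bigr\}.
\]
So $w$ is flat on $\{r_1\in K\}$, and $V_Q$ is invariant under the flow of $w_Q$,
as well as under $T_0$. The sets $V_Q$ are pairwise disjoint. Hence $w=w_Q$ and
$T=\Phi^{w_Q}\circ T_0$ on $V_Q$, and $T$ has a $(Q,q)$-drift at every
$a\in A_Q$.

\step{b} Put $C=30^\ga c_0$. Choose $\nu_0\le\min\{1,3/Q_0\}$ so small that
$E(2\rho)^4\le E(\rho)$ for $\rho\le\nu_0$. Let $z=(\theta,r)$, $\nu$, $\rho$ and
$\bar r$ be as in Theorem~\ref{th:K}(3), and let $Q$ be the power of $5$ with
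$3/\rho\le Q<15/\rho$. Then $Q\ge Q_0$, and the corresponding $q$ satisfies
$q\le E(2\rho)$.

We have $r_1\in K$ and $\dist(\bar r,K)\ge\frac3{2Q}$. So some $r'$ between $r_1$
and $\bar r$ has $\dist(r',K)=\frac3{2Q}$. A point $a\in Q^{-1}\Z$ nearest to
$\omega_1+r'$ then lies in $A_Q$. Let $z_*$ be obtained from $z$ by replacing
$r_1$ with $a-\omega_1$, and let $\hat z=z(t_0)$ be given by \eqref{eq:drift}.
Then
\[
d(\hat z,z)\le\frac1Q+\frac1{2Q}+\frac\nu2\le\nu .
\]
Put $m=\lceil E(2\rho)\rceil+1$ and $t=mq^2$, so that
$t\le E(2\rho)^4\le E(\rho)$. In time $t$ the action $r_2$ of $\hat z$ increases
by exactly $m$. The distance to $z$ is then at least $m-\nu\ge E(2\rho)$. \qed

\section{A slow clock and synchronized diffusion}\label{sec:clock}

We now prove Proposition~\ref{prop:block}. The variables $(\theta_i,r_i)$ with
$i\ge3$ do not occur in \eqref{eq:w}. They move freely from any initial value, so
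we leave them out. With Section~\ref{sec:flow} in view, we work with a norm
stronger than $\|\cdot\|_{\al,L}$:
\begin{equation}\label{eq:Lambda}
\|\cdot\|=\|\cdot\|_{\al,\Lambda},\qquad\Lambda=4\mu^{1/\al},\qquad
\mu=\max\{L^{2\al},\,(2+|\omega|)L^\al\}.
\end{equation}
For $0<\delta\le1$, Lemma~\ref{lem:bump} provides a smooth function
$b_\delta\ge0$ on $\R$, zero outside $(-\delta,\delta)$, with
\begin{equation}\label{eq:bump}
\|b_\delta\|\le1,\qquad b_\delta(0)\ge e^{-c\delta^{-\ga}},\qquad
\int b_\delta\ge e^{-c\delta^{-\ga}},
\end{equation}
where $c=c(\al,\Lambda)$. A sum of translates of $b_\delta$ whose centres are at
least $2\delta$ apart also has norm at most $1$, because at each point all its
terms but at most one are flat.

\subsection{The perturbation and its size}\label{sec:size}

Let $S$ be as in \eqref{eq:w}, and let
\[
\eta(x)=\frac1{b_{1/(2Q)}(0)}\sum_{a\in A}b_{1/(2Q)}(x-a).
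\]
Thus $\eta=1$ on $A$ and $\|\eta\|\le e^{c(2Q)^\ga}$. The $k$-th derivatives of
$S$, $\cos^2\pi Qx$ and $\sin^2\pi Qx$ are bounded by $(2\pi Q)^k$. So the norms
of these three functions are at most
\[
\sum_{k\ge0}\Bigl(\frac{\Lambda^k(2\pi Q)^{k/\al}}{k!}\Bigr)^{\al}
\le\exp\bigl(\al\Lambda(2\pi Q)^{1/\al}\bigr).
\]
Since $1/\al<\ga$, there is $c_1=c_1(\al,\Lambda)$ such that $B=e^{c_1Q^\ga}$
bounds $Q$ and all four norms. Put
\[
\sigma=B^{-4},\qquad\beta=\int b_{\sigma/4},\qquad q=\lceil1/\beta\rceil .
\]
By \eqref{eq:bump} we have $\exp(-c(4/\sigma)^\ga)\le\beta\le\sigma/2$. Hence, for
some $c_0=c_0(\al,\Lambda)$,
\begin{equation}\label{eq:q}
Q\le1/\sigma\le q\le\exp\exp(c_0Q^\ga).
\end{equation}
Define two $1/Q$-periodic functions by
\[
W(x)=\sigma\cos^2\pi Qx+\frac{\sin^2\pi Qx}{\sigma Q^2q^2},\qquad
g(x)=\frac1{q\beta}\sum_{i\in\Z}b_{\sigma/4}\Bigl(x-\frac iQ\Bigr),
\]
and define $w_Q$ by \eqref{eq:w}. Property (1) is clear. By \eqref{eq:q} we have
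$\|W\|\le2\sigma B$ and $\|g\|\le1$. Therefore
\begin{equation}\label{eq:size}
\|w_Q\|\le\|\eta\|\,\|W\|\,\bigl(\|S\|+\|g\|\,\|S\|\bigr)\le4\sigma B^3\le4/Q,
\end{equation}
which gives (2).

\subsection{The drifting orbits}\label{sec:orbit}

\step{a} \emph{The clock.} Define two functions of $t\in\R$ by
\[
\dot x=W(x),\quad x(-\tfrac12)=0,\qquad\qquad y(t)=\int_{x(0)}^{x(t)}g .
\]
The identity
$\int_0^\pi(u\cos^2\psi+v\sin^2\psi)^{-1}d\psi=\pi/\sqrt{uv}$, for $u,v>0$, gives
$\int_0^{1/Q}dx/W=q$. Also, each bump of $g$ has integral $1/q$. Hence
\begin{equation}\label{eq:period}
x(t+q)=x(t)+1/Q,\qquad y(t+q)=y(t)+1/q .
\end{equation}
Since $\sigma\le1/Q$, we have $W\ge\sigma/2$ on $[-\sigma/4,\sigma/4]$. So
$x(-1)\le-\sigma/4$ and $x(0)\ge\sigma/4$. By \eqref{eq:period}, the increasing
function $x$ crosses the whole bump centred at $i/Q$ during the time interval
$[iq-1,iq]$. For an integer $k$ there are thus two cases.
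\begin{itemize}
\item[(I)] If $q\nmid k$, then $g(x(t))=g'(x(t))=0$ on $[k-1,k]$, and
$y(k-1)=y(k)$.
\item[(II)] If $k=iq$, then $y(k-1)=(i-1)/q$ and $y(k)=i/q$. So $k\,y(k-1)$ and
$k\,y(k)$ are integers.
\end{itemize}

\step{b} \emph{The orbit.} Fix $a\in A$ and $\xi_1,\xi_2\in Q^{-1}\Z$. For
$k\in\Z$ and $t\in[k-1,k]$, let $\zeta_k(t)$ be the point
\begin{equation}\label{eq:orbit}
\theta_1=\xi_1+ka+x(t),\qquad\theta_2=\xi_2+k\,y(k),\qquad p_1=a,\qquad p_2=y(t).
\end{equation}
We claim that $\zeta_k$ is an integral curve of $X_{w_Q}$. Note that $S=0$ and
$S'=1$ on $Q^{-1}\Z$, and that $\theta_1\equiv x(t)$ modulo $Q^{-1}\Z$. In case
(I) we have $g(\theta_1)=g'(\theta_1)=0$, and in case (II) we have
$\theta_2\in Q^{-1}\Z$. In both cases the bracket in \eqref{eq:w} vanishes along
$\zeta_k$, so only the derivatives of the bracket contribute to $X_{w_Q}$. As
$\eta(a)=1$, we find
\begin{align*}
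\partial_{p_1}w_Q&=W(\theta_1)S'(a)=\dot x, &
-\partial_{\theta_1}w_Q&=W(\theta_1)g'(\theta_1)S(\theta_2)=0,\\
\partial_{p_2}w_Q&=0, &
-\partial_{\theta_2}w_Q&=W(\theta_1)g(\theta_1)S'(\theta_2)=W(x)g(x)=\dot y .
\end{align*}
This proves the claim.

In both cases $k\,y(k-1)\equiv k\,y(k)$ modulo $1$. So $T_0$ sends
$\zeta_{k-1}(k-1)$ to $\zeta_k(k-1)$, which $\Phi^{w_Q}$ sends to $\zeta_k(k)$.
Thus $z(k)=\zeta_k(k)$ is an orbit of $\Phi^{w_Q}\circ T_0$. It lies in
$\{p_1=a\}$, and by \eqref{eq:period} it satisfies the second condition of
\eqref{eq:drift}.

\step{c} \emph{The initial point.} Let $z_*\in\{p_1=a\}$ and $t_0$ be given.
Shifting time by $iq$, with $i\in\Z$, adds $i/q$ to $r_2(t_0)$. So we can bring
$r_2(t_0)$ within $\frac1{2q}\le\frac1{2Q}$ of its value at $z_*$. We then choose
$\xi_1,\xi_2$ to bring each of the two angles within $\frac1{2Q}$ of its value at
$z_*$. This gives $d(z(t_0),z_*)\le\frac{\sqrt3}{2Q}\le\frac1Q$, and completes
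the proof of Proposition~\ref{prop:block}. \qed

\section{Continuous time}\label{sec:flow}

It remains to prove Theorem~\ref{th:K} for flows. We use the suspension of
\cite{MS,FS}, which here needs only one cut-off in time. Let $w=\sum_Qw_Q$ be as
in Section~\ref{sec:sum}, and let $\Psi_t(\theta,r)=(\theta+tp,r)$ be the flow of
$h_0$. Let $\chi$ be the $1$-periodic function equal to
$b_{1/4}(t-\frac12)/\int b_{1/4}$ on $[0,1]$. Define
\[
h(z,t)=h_0(z)+\chi(t)\,w(\Psi_{k-t}z)\qquad\text{for }t\in[k-1,k],\ k\in\Z .
\]
This function is $1$-periodic in $t$, and it is smooth because $\chi$ vanishes
near $\Z$. Since $\Psi_t$ preserves $r$, the difference $h-h_0$ is flat on
$\{r_1\in K\}$.

\step{a} \emph{Size.} For $t\in[-1,0]$, the contribution of $w_Q$ to $h-h_0$ is
\[
\chi(t)\,\eta(p_1)\,W(\theta_1-tp_1)\,
\bigl[S(p_1)-g(\theta_1-tp_1)\,S(\theta_2-tp_2)\bigr].
\]
By Lemma~\ref{lem:shear} and $L_j\le\Lambda$, the norm $\|\cdot\|_{(j)}$ of each
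factor is at most the norm $\|\cdot\|$ of the corresponding function of one
variable. As in \eqref{eq:size}, the whole expression has norm at most
$4\|\chi\|/Q$, for every $j$. Hence $h\in\kG(M\times\T)$, and
$d_{\al,L}(h_0,h)\le5\|\chi\|/Q_0<\eps$ if $Q_0$ was chosen large enough.

\step{b} \emph{Orbits.} The maps $\Psi_t$ are symplectic and form the flow of
$h_0$. So a curve $z(t)$ solves Hamilton's equations for $h$ on $[k-1,k]$ if and
only if $\zeta(t)=\Psi_{k-t}z(t)$ solves $\dot\zeta=\chi(t)X_w(\zeta)$. Since
$X_w$ is bounded, solutions exist for all time. The remaining equations for $H$
are $\dot\tau=1$ and the quadrature $\dot s=-\partial_\tau h$, so the flow of $H$
is complete.

Let $\varphi(t)=\int_0^t\chi$. This function is non-decreasing, fixes the
integers, and satisfies $\varphi(t+1)=\varphi(t)+1$. For $a\in A_Q$, the curves
\eqref{eq:orbit} lie in $V_Q$, where $w=w_Q$. Therefore
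\[
z(t)=\Psi_{t-k}\,\zeta_k(\varphi(t)),\qquad t\in[k-1,k],
\]
is an orbit of $h$; the pieces match because $\zeta_k(k-1)=T_0\zeta_{k-1}(k-1)$.
Along it $p_1=a$ and $p_2=y(\varphi(t))$, so $r_2(t+q)=r_2(t)+1/q$ for all real
$t$. Changing $(\xi_1,\xi_2)$ still translates the two angles, so step c) of
Section~\ref{sec:orbit} applies at any real time $t_0$. Thus $h$ has a
$(Q,q)$-drift at every $a\in A_Q$.

This is the only property of the dynamics used in step b) of
Section~\ref{sec:sum}. Given a point $(\theta,\tau,r,s)$, we apply that step with
$t_0=\tau$, and give $\hat z$ the same coordinates $\tau$ and $s$. We obtain
property (3) for $H$, and Theorem~\ref{th:K} is proved. \qed

\appendix
\section{Gevrey estimates}

Both lemmas are variants of standard facts (compare the appendices of
\cite{MS,FS}). The norm $\|\cdot\|$ is that of \eqref{eq:Lambda}.

\begin{lemma}\label{lem:bump}
There is $c=c(\al,\Lambda)$ such that, for every $0<\delta\le1$, some smooth
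function $b_\delta\ge0$, zero outside $(-\delta,\delta)$, satisfies
\eqref{eq:bump}.
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ such that $\operatorname{Re}z^{-\ga}\ge\frac12$ on the
complex disc $|z-1|\le\kappa$, and put $D=\frac2\ga(2\Lambda^\al/\kappa)^\ga$.
Let $f(x)=\exp(-Dx^{-\ga})$ for $x>0$ and $f(x)=0$ for $x\le0$. For $x>0$,
Cauchy's inequality on the disc of centre $x$ and radius $\kappa x$ gives
\[
|f^{(k)}(x)|\le k!\,(\kappa x)^{-k}\exp(-\tfrac D2x^{-\ga}).
\]
In particular $f$ is smooth at $0$. Put $Y=(2\Lambda^\al/(\kappa x))^\ga$. Since
$\al-1=1/\ga$, the bound reads
\[
\frac{\Lambda^{\al k}}{k!^\al}|f^{(k)}(x)|
\le2^{-k}\Bigl(\frac{Y^k}{k!}\,e^{-Y}\Bigr)^{1/\ga}\le2^{-k}.
\]
So $\|f\|\le2$, and $b_\delta(x)=\frac14f(\delta+x)f(\delta-x)$ has norm at most
$1$. On $[-\delta/2,\delta/2]$ we have $b_\delta\ge\frac14f(\delta/2)^2$. Hence
$b_\delta(0)$ and $\int b_\delta$ are both at least
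$\frac\delta4\exp(-2^{\ga+1}D\delta^{-\ga})$. The lemma follows, because
$\delta^\ga\ln(4/\delta)$ is bounded on $(0,1]$.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $\phi\in G^{\al,\Lambda}(\T)$ and $1\le i\le n$. Define
$F(\theta,r,t)=\phi(\theta_i-tp_i)$ on $M\times[-1,0]$. Then
$\|F\|_{(j)}\le\|\phi\|$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Put $\lambda=L_j^\al=2^{1-j}L^\al$ and $R=2^j+|\omega|$. Then $|p_i|\le R$ when
$|r|\le2^j$, and $\lambda$, $\lambda R$, $\lambda^2$ are all at most $\mu$. Apply
the Leibniz rule in $t$ to
$\partial_{\theta_i}^a\partial_{r_i}^kF=(-t)^k\phi^{(a+k)}(\theta_i-tp_i)$. This
gives
\[
|\partial_{\theta_i}^a\partial_{r_i}^k\partial_t^lF|
\le\sum_{m=0}^{\min\{k,l\}}\frac{k!\,l!}{m!\,(k-m)!\,(l-m)!}\,
R^{l-m}\sup|\phi^{(a+k+l-m)}| .
\]
The fraction is a positive integer, so it is at most its $\al$-th power. Write
$k'=k-m$, $l'=l-m$ and $N=a+k'+l'+m$. Then
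$\lambda^{a+k+l}R^{l'}=\lambda^{a+k'}(\lambda R)^{l'}(\lambda^2)^m\le\mu^N$. By
the multinomial formula,
\[
\|F\|_{(j)}\le\sum_{N\ge0}\mu^N\sup|\phi^{(N)}|
\sum_{a+k'+l'+m=N}\frac1{(a!\,k'!\,l'!\,m!)^\al}
\le\sum_{N\ge0}\mu^N\Bigl(\frac{4^N}{N!}\Bigr)^{\al}\sup|\phi^{(N)}| .
\]
The last sum equals $\|\phi\|$, since $\Lambda^\al=4^\al\mu$.
\end{proof}

\end{document}
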